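\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\bc}{\overline\chi}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal barriers for the prime number race}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N13, 11M26}

\begin{document}

\begin{abstract}
Ford and Konyagin showed that a bounded number of hypothetical zeros of Dirichlet $L$-functions, off the critical line and arbitrarily high, can restrict every race between $r$ residue classes modulo $q$ to $r(r-1)$ orderings. We lower this to $\lceil r^2/2\rceil$, which is best possible for every $r$. If the number of zeros may depend on their height, we reach the absolute minimum $r(r-1)/2+1$ for all races modulo $q$ at once. Thus every modulus has a finite extremal barrier. Allowing infinitely many non-real zeros, we determine exactly which sets of orderings can be forced.
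\end{abstract}

\maketitle

\section{Introduction}

Let $\pi_{q,a}(x)$ count the primes $p\le x$ in the class $a$ modulo $q$, and let $D$ be a set of $r$ reduced residues. The prime number race asks which orderings of the functions $\pi_{q,a}(x)$, $a\in D$, recur as $x\to\infty$. All $r!$ of them do under the Generalized Riemann Hypothesis (GRH) and linear independence of the ordinates of the zeros \cite{RS}. Ford and Konyagin \cite{FK1,FK2} studied \emph{barriers}: configurations of zeros off the critical line whose terms in the explicit formula exclude some orderings. With Lamzouri \cite{FKL} they later treated the densities in two-way races.

Theorem 5.1 of \cite{FK2} gives, for every $q$, configurations of bounded size and arbitrarily large height which leave at most $r(r-1)$ orderings in every race. On the other hand, at least $\binom r2+1$ orderings occur whenever each pair of players changes places infinitely often \cite[Theorem 4.2]{FK2}. A barrier which attains this number is called \emph{extremal}. Such barriers were found in \cite[Theorem 4.3]{FK2} for certain subsets of cyclic groups, containing neither the residue $1$ nor a pair of distinct inverse residues. Ford and Konyagin asked which sets have a finite extremal barrier. They noted that this was undecided for the full set of residues whenever $\phi(q)>2$, and even for subgroups of order $3$. We know of no later progress on these problems.

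We settle three questions. First, what is the best bound in terms of $r$ for barriers of bounded size? It is $\lceil r^2/2\rceil$ (Theorem \ref{bounded} and Corollary \ref{sharp}). Secondly, which sets have a finite extremal barrier? All of them do, and one barrier serves every set modulo $q$ (Theorem \ref{finite}). Thirdly, which sets of orderings can be forced by non-real zeros, if infinitely many are allowed? The only restrictions are those imposed by continuity and by Landau's oscillation theorem (Theorem \ref{all}).

Being a barrier is a property of certain exponential sums, and our theorems are unconditional. They bear on $\pi_{q,a}$ only through the hypothesis that the zeros exist. A zero-free half-plane $\Re s>7/8$ is given in \cite{OA}, and a proof of GRH for Dirichlet $L$-functions has been announced \cite{Al}; we have not examined these works and do not use them. Under GRH the consequences for $\pi_{q,a}$, here as in \cite{FK1,FK2,FKL}, are vacuous. The theorems on barriers are unaffected, and in \S6 we realize the barriers by actual partitions of the primes whose Euler products have the prescribed zeros.

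We fix $q\ge3$ and use the following notation.
\begin{align*}
G&=\text{the group of reduced residues modulo }q,\qquad \phi=|G|,\\
C_q&=\text{the set of non-principal characters modulo }q,\\
D&=\text{a subset of $G$, with }r=|D|\ge2,\\
m(D)&=\text{the number of two-element subsets $\{a,a^{-1}\}$ of }D,\\
t_2(D)&=\text{the number of $b\in D$ with }b^2=1,\\
t_3(D)&=\text{the number of subgroups of order $3$ contained in }D.
\end{align*}

The next definitions are those of \cite{FK2}, except that we exclude real zeros, which can freeze a race altogether. A \emph{system} $\BB$ consists of multisets $B(\chi)$, $\chi\in C_q$, not all empty, of numbers with positive imaginary part and real part at most $1$. Let $n(\rho,\chi)$ be the multiplicity of $\rho$ in $B(\chi)$, let $|\BB|$ be the sum of all multiplicities, and let $\beta$ be the infimum of the real parts. We require $\beta>\frac12$ and $\sum n(\rho,\chi)/|\rho|<\infty$. We say that $\BB$ lies \emph{above} $\tau$ if all imaginary parts exceed $\tau$. Put
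\begin{equation}\label{P}
c_\rho(a)=\sum_{\chi\in C_q}n(\rho,\chi)\bc(a),\qquad
P_a(x)=\frac{\pi(x)}\phi-\frac2\phi\Re\sum_\rho c_\rho(a)f(\rho),
\end{equation}
where, with $u=\log x$,
\begin{equation}\label{f}
f(\rho)=\frac{x^\rho}{\rho\log x}+\frac1\rho\int_2^x\frac{y^{\rho-1}}{\log^2y}\,dy
=\frac{e^{\rho u}}{\rho u}\Bigl(1+O\Bigl(\frac1u\Bigr)\Bigr)
\end{equation}
uniformly in $\rho$ \cite[Lemma 1.1]{FK2}. Write $\PP=(P_a)_{a\in G}$. A family $\FF=(F_a)_{a\in G}$ of real functions \emph{follows} $\BB$ if $F_a(x)=P_a(x)+o(x^\beta/\log x)$ for every $a$; in \cite{FK2} it is called $\beta$-similar to $\PP$.

Let $z_\BB$ be the hypothesis that, for each $\chi\in C_q$, the zeros of $L(s,\chi)$ with $\Re s\ge\beta$ and $\Im s\ge0$ are exactly the elements of $B(\chi)$. Under $z_\BB$ the family $(\pi_{q,a})$ follows $\BB$ \cite[\S1]{FK2}. So every conclusion below about all families following $\BB$ applies to the primes under $z_\BB$.

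An \emph{ordering} of $D$ is a listing $a_1,\dots,a_r$ of its elements. A vector $y$ \emph{has} this ordering if $y_{a_1}\ge\dots\ge y_{a_r}$, so a vector with ties has several orderings. Let $\Omega(D;\FF)$ be the set of orderings of $D$ which $(F_a(x))$ has for arbitrarily large $x$, and let $s(D)=|\Omega(D;\FF)|$. We call $\BB$ a \emph{KT-system} for $D$ if, for every $\FF$ following $\BB$ and all distinct $a,b\in D$, we have $F_a(x)>F_b(x)$ for arbitrarily large $x$. It is an \emph{extremal barrier} for $D$ if moreover $s(D)\le\binom r2+1$ for every such $\FF$. A barrier is \emph{finite} if $|\BB|<\infty$. A \emph{bounded} barrier is a family of barriers, one above each $\tau$, of bounded size.

For $\FF$ following $\BB$ it is convenient to use the vector $E(u)$ with coordinates
\begin{equation}\label{E}
E_a(u)=\frac u2\bigl(\pi(e^u)-\phi F_a(e^u)\bigr)=\Re\sum_\rho c_\rho(a)\,uf(\rho)+o(e^{\beta u}).
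\end{equation}
Its orderings are those of $\FF$ reversed, which does not affect any count.

\section{Orderings and trigonometric polynomials}

Call two orderings \emph{adjacent} if they differ by a transposition of two neighbouring elements. This makes every set of orderings a graph. We label each edge by the pair transposed.

\begin{lemma}\label{stable}
Let $\mathcal K\subset\RR^D$ be compact. Every ordering of a vector sufficiently close to $\mathcal K$ is an ordering of some vector in $\mathcal K$.
\end{lemma}

\begin{proof}
The vectors having one of the other orderings form a closed set disjoint from $\mathcal K$.
\end{proof}

\begin{lemma}\label{conn}
If the differences $F_a-F_b$ are continuous, then $\Omega(D;\FF)$ is connected.
\end{lemma}

\begin{proof}
For $x\ge x_0$, all orderings of $(F_a(x))$ lie in $\Omega(D;\FF)$. The orderings of a single vector form a connected graph. Hence the components of $\Omega(D;\FF)$ split $[x_0,\infty)$ into finitely many disjoint non-empty closed sets, and there is only one.
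\end{proof}

The finite barriers will have their zeros on three vertical lines. Zeros at heights $\gamma$ and $2\gamma$ on different lines already appear in \cite[\S2]{FK1} and \cite[\S5]{FK2}. Here the first two lines move whole blocks of players past each other, and the third arranges the players within each block. We use two partitions of $G$ into blocks:
\begin{itemize}
\item[(I)] the singletons $\{b\}$ with $b^2=1$, and the set $N$ of all other elements, if it is not empty;
\item[(II)] the sets $\{a,a^{-1}\}$.
\end{itemize}
In both, $\{1\}$ and $\{-1\}$ are blocks.

\begin{lemma}\label{lambda}
For either partition there are real functions $\lambda,\mu$ on $G$, constant on blocks, each a combination of the characters in $C_q$ with positive integer coefficients, such that $\lambda$ takes different values on different blocks and the numbers
\[
\xi_{AB}=\frac{\mu(A)-\mu(B)}{\lambda(A)-\lambda(B)}
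\]
are distinct for distinct unordered pairs of blocks $A\ne B$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of real functions constant on blocks. Its elements have real Fourier coefficients, and those with rational coefficients are dense. Indeed, in case (I) it is spanned by the constants and the indicators of the elements $b$ with $b^2=1$, and in case (II) by the functions $\chi+\bc$.

The distinctness conditions define a dense open subset of $\mathcal V^2$: given two different pairs of blocks, vary $\mu$ on a block belonging to only one of them. Positivity of all Fourier coefficients is an open condition, satisfied by the indicator of $\{1\}$. Choose $\lambda,\mu$ with rational coefficients satisfying both requirements, clear denominators, and drop the principal character.
\end{proof}

Given $\e\ge0$ and positive integers $n_k(\chi)$, for $1\le k\le K$ and $\chi\in C_q$, put
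\begin{equation}\label{Z}
Z_a(\theta)=\Re\sum_{k=1}^K\sum_{\chi\in C_q}n_k(\chi)\bc(a)\frac{e^{ik\theta}}{\e+ik}.
\end{equation}
The next lemma uses the device of \cite[Lemma 4.3]{FK1} for making multiplicities positive.

\begin{lemma}\label{realize}
Let $\e\ge0$, and for $a\ne1$ let
\[
Z_a^*(\theta)=\Re\sum_{k\ge1}d_k(a)\frac{e^{ik\theta}}{\e+ik},
\qquad d_k(a^{-1})=\overline{d_k(a)},\qquad \sum_k\frac{|d_k(a)|}k<\infty.
\]
For each $\eta>0$ there are positive integers $K$, $M$ and $n_k(\chi)$ such that
\[
\bigl|M^{-1}(Z_a(\theta)-Z_b(\theta))-(Z^*_a(\theta)-Z^*_b(\theta))\bigr|<\eta
\qquad(a,b\ne1,\ \theta\in\RR).
\]
\end{lemma}

\begin{proof}
Truncate the series at a large $K$. Put $d_k(1)=0$ and expand $d_k=\sum_\chi\nu_k(\chi)\bc$ over all characters. The symmetry of $d_k$ makes $\nu_k(\chi)$ real. The principal character does not affect the differences. Nor does adding a constant to all $\nu_k(\chi)$, because $\sum_{\chi\in C_q}\bc(a)=-1$ for $a\ne1$. So we may assume $\nu_k(\chi)>0$. Take $n_k(\chi)=\lceil M\nu_k(\chi)\rceil$ with $M$ large.
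\end{proof}

Now fix any numbers $1>\beta_1>\beta_2>\beta_3>\frac12$. Given a partition, functions $\lambda,\mu$ from Lemma \ref{lambda}, positive integers $n_k(\chi)$ and $\gamma\ge10$, let $\BB$ be the finite system defined by
\begin{equation}\label{system}
c_{\beta_1+i\gamma}=\lambda,\qquad c_{\beta_2+2i\gamma}=\mu,\qquad
n(\beta_3+ik\gamma,\chi)=n_k(\chi).
\end{equation}
Put $\alpha=\tan^{-1}(\beta_1/\gamma)$, and define $Z$ by \eqref{Z} with $\e=\beta_3/\gamma$. We shall impose the following condition.
\begin{itemize}
\item[(H)] For any two different blocks $A,B$, the $|A||B|$ numbers $Z_a(\theta)-Z_b(\theta)$, with $a\in A$ and $b\in B$, are distinct at $\theta=-\alpha$ and at $\theta=\pi-\alpha$, and are in the same order at both points.
\end{itemize}
This depends only on differences of $Z$ within blocks, so it does not involve $Z_1$. It implies that $Z(-\alpha)$ and $Z(\pi-\alpha)$ order each block strictly and in the same way. We call this ordering of the block \emph{standard}.

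A \emph{pattern} of a vector on $D$ is a choice of one of its orderings on each set $A\cap D$. Let $e_\pm(D)$ be the number of non-standard patterns on $D$ of the vectors $Z(\theta)$ with $\pm\sin(\theta+\alpha)>0$. Let $p(D)$ be the number of pairs of elements of $D$ lying in different blocks.

\begin{proposition}\label{blocks}
Assume \textup{(H)}. Then \eqref{system} is a KT-system for $G$, and every family following it satisfies
\[
s(D)\le1+p(D)+e_+(D)+e_-(D)\qquad(D\subseteq G).
\]
If $D$ lies in one block, then $s(D)$ is at most the number of orderings of $D$ by the vectors $Z(\theta)$, $\theta\in\RR$.
\end{proposition}

\begin{proof}
Write $\theta=\gamma u$ and $\alpha'=\tan^{-1}(\beta_2/2\gamma)$, so $0<\alpha'<\alpha$. By \eqref{f} and \eqref{E},
\begin{equation}\label{three}
E(u)=X(u)\lambda+Y(u)\mu+\gamma^{-1}e^{\beta_3u}\bigl(Z(\theta)+o(1)\bigr),
\end{equation}
where the scalars $X=u\Re f(\beta_1+i\gamma)$ and $Y=u\Re f(\beta_2+2i\gamma)$ satisfy
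\[
X=\frac{e^{\beta_1u}(\sin(\theta+\alpha)+o(1))}{|\beta_1+i\gamma|},\qquad
Y=\frac{e^{\beta_2u}(\sin(2\theta+\alpha')+o(1))}{|\beta_2+2i\gamma|}.
\]
The key fact is that
\begin{equation}\label{key}
\sin(2\theta+\alpha')=-\sin(2\alpha-\alpha')<0\quad\text{whenever }\sin(\theta+\alpha)=0.
\end{equation}

If $a,b$ lie in different blocks, the first term of \eqref{three} makes $E_a-E_b$ take both signs for arbitrarily large $u$. If they lie in the same block, the first two terms cancel, and $Z_a-Z_b$ is a non-zero trigonometric polynomial of mean zero. Hence we have a KT-system. The same cancellation and Lemma \ref{stable} give the last assertion.

For the main bound we use the familiar sweep of a family of lines (cf. \cite{GP}). List the $p(D)$ pairs from different blocks in order of increasing $\xi_{AB}$. For given $A,B$ with $\lambda(A)>\lambda(B)$, list the pairs $(a,b)\in A\times B$ in order of decreasing $Z_a(-\alpha)-Z_b(-\alpha)$. Call an ordering of $D$ \emph{regular} if it is standard within each block, and the pairs in which the element with larger $\lambda$ comes first form an initial segment of the list. There are at most $1+p(D)$ regular orderings.

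Consider an ordering which $E(u)$ has along a sequence $u\to\infty$. Passing to a subsequence, assume that $\theta\to\theta_0$ modulo $2\pi$. By \eqref{three}, within the blocks our ordering is a pattern of $Z(\theta_0)$.

\emph{Case I: $\pm\sin(\theta_0+\alpha)>0$.} Then $E/|X|\to\pm\lambda$, so the sign determines the arrangement of the blocks. The ordering is either regular or one of at most $e_\pm(D)$ others.

\emph{Case II: $\sin(\theta_0+\alpha)=0$.} Then the pattern is standard. By \eqref{key}, $Y<0$ and $|Y|\gg e^{\beta_2u}$ along the sequence. We may assume that $X/|Y|\to\xi\in[-\infty,\infty]$. If $\xi=\pm\infty$, the blocks are arranged by $\pm\lambda$ and the ordering is regular. Otherwise $E/|Y|\to\xi\lambda-\mu$. Thus, for $\lambda(A)>\lambda(B)$, block $A$ precedes $B$ if $\xi_{AB}<\xi$ and follows it if $\xi_{AB}>\xi$. At most one pair of blocks has $\xi_{AB}=\xi$. For it,
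\[
\gamma e^{-\beta_3u}(E_a-E_b)=R(u)+Z_a(\theta_0)-Z_b(\theta_0)+o(1)\qquad(a\in A,\ b\in B),
\]
where $R(u)$ does not depend on $a,b$. By (H), the pairs with $a$ before $b$ form an initial segment of the part of the list belonging to $A,B$. So the ordering is again regular.
\end{proof}

\section{The number of possible orderings}

\begin{theorem}\label{bounded}
For every $q\ge3$ and $\tau>0$ there is a KT-system $\BB$ for $G$ lying above $\tau$, with $|\BB|$ bounded in terms of $q$, such that for every family following $\BB$ and every $D\subseteq G$,
\[
s(D)\le\Bigl\lceil\frac{r^2}2\Bigr\rceil\qquad\text{and}\qquad s(D)\le\binom r2+1+m(D).
\]
\end{theorem}

In particular every set with $m(D)=0$ has a bounded extremal barrier, which contains \cite[Theorem 4.3]{FK2}.

\begin{theorem}\label{lower}
For every $q$ and $n$ there is a $\tau$ with the following property. Every system above $\tau$ with $|\BB|\le n$ is followed by a family for which, for all $D\subseteq G$,
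\[
s(D)\ge\binom r2+1+\max\Bigl(t_3(D),\ \min\Bigl(m(D),\binom{t_2(D)}2\Bigr)\Bigr).
\]
\end{theorem}

\begin{corollary}\label{sharp}
For each $r\ge2$ there are $q$ and a set $D$ of size $r$ for which the bound $\lceil r^2/2\rceil$ cannot be lowered by any bounded barrier, even one depending on $D$.
\end{corollary}

\begin{proof}
Let $q$ be a product of $r$ distinct primes congruent to $1$ modulo $3$. Choose $D$ of size $r$ containing $\lfloor(r-1)/2\rfloor$ subgroups of order $3$. Now apply Theorem \ref{lower} and the identity
\begin{equation}\label{ceil}
\binom r2+1+\Bigl\lfloor\frac{r-1}2\Bigr\rfloor=\Bigl\lceil\frac{r^2}2\Bigr\rceil.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Use partition (I), and write $N=\{a_1,a_1^{-1},\dots,a_h,a_h^{-1}\}$. If $N$ is empty, (H) is trivial and Proposition \ref{blocks} gives $s(D)\le\binom r2+1$ for any choice of the $n_k(\chi)$. So let $h\ge1$.

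Choose disjoint closed intervals $I_1,\dots,I_h\subset(0,\pi)$. Let $\psi_j\ge0$ be smooth, $2\pi$-periodic, of mean $1$, and supported in $I_j$ modulo $2\pi$. Take $L>1$ larger than all values of all $\psi_j$, and put
\[
Z^*_{a_j}(\theta)=L^{-j}(1-\psi_j(\theta)),\qquad
Z^*_{a_j^{-1}}(\theta)=-Z^*_{a_j}(-\theta),\qquad Z^*_b=0\quad(b^2=1).
\]
These functions are smooth, have mean zero and satisfy $Z^*_{a^{-1}}(\theta)=-Z^*_a(-\theta)$. Hence they have the form required in Lemma \ref{realize} with $\e=0$.

Outside the intervals $\pm I_j$, and in particular near $0$ and $\pi$, the vector $Z^*$ is constant and orders $N$ strictly as
\begin{equation}\label{standard}
a_1,\ a_2,\ \dots,\ a_h,\ a_h^{-1},\ \dots,\ a_2^{-1},\ a_1^{-1}.
\end{equation}
On $I_j$ only the coordinate of $a_j$ changes, and it stays in $(-L^{1-j},L^{-j}]$. So $a_j$ can only fall behind an initial run of
\begin{equation}\label{run1}
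a_{j+1},\dots,a_h,\ a_h^{-1},\dots,a_{j+1}^{-1},\ a_j^{-1}.
\end{equation}
Similarly, on $-I_j$ only $a_j^{-1}$ moves, and it can only overtake an initial run of
\begin{equation}\label{run2}
a_{j+1}^{-1},\dots,a_h^{-1},\ a_h,\dots,a_{j+1},\ a_j.
\end{equation}

Fix the $n_k(\chi)$ by Lemma \ref{realize}, with $\e=0$ and $\eta$ small in terms of $Z^*$. They depend only on $q$, and hence so does $|\BB|$. Now take $\gamma>\tau$ large in \eqref{system}. As $\gamma\to\infty$ we have $\alpha\to0$, and $Z$ tends uniformly to the polynomial \eqref{Z} with $\e=0$. Therefore $Z(-\alpha)$ and $Z(\pi-\alpha)$ both order $N$ strictly as in \eqref{standard}. This gives (H), since all other blocks are singletons. Moreover, by Lemma \ref{stable}, the orderings of $N$ by $Z$ on $[-\alpha,\pi-\alpha]$ are among those by $Z^*$ on $[0,\pi]$. Likewise, those on $[\pi-\alpha,2\pi-\alpha]$ are among those by $Z^*$ on $[\pi,2\pi]$.

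A non-standard ordering of $D\cap N$ is thus determined by the player who has moved and the last player of $D$ whom it has passed. By \eqref{run1} and \eqref{run2}, each unordered pair from $D\cap N$ arises in this way at most once over the two half-periods together. The exceptions are the pairs $\{a_j,a_j^{-1}\}$, which may arise once in each. Hence
\[
e_+(D)+e_-(D)\le\binom{|D\cap N|}2+m(D),\qquad p(D)=\binom r2-\binom{|D\cap N|}2.
\]
Proposition \ref{blocks} gives the second bound of the theorem. If $2m(D)<r$, the first follows from \eqref{ceil}.

Finally, suppose $2m(D)=r$, so $D\subseteq N$. Let $j$ be the largest index with $a_j\in D$. Then $a_j$ and $a_j^{-1}$ are neighbours in the standard ordering of $D$, so the two orderings attached to this pair coincide. The last assertion of Proposition \ref{blocks} gives $s(D)\le\binom r2+m(D)=r^2/2$.
\end{proof}

For the lower bound we refine the spanning tree argument of \cite[Theorem 4.2]{FK2}. We need two results from that paper.

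\smallskip\noindent
(A) \cite[Lemma 2.4]{FK2}. For each $n$ there is $\e_1>0$ such that, for distinct positive $\gamma_1,\dots,\gamma_n$, real $v_k,w_k$, and $|\alpha_k|,|\alpha_k'|\le\e_1$, some real $u$ satisfies
\[
\sum v_k\cos(\gamma_ku+\alpha_k)\ge\e_1\sum|v_k|,\qquad
\sum w_k\sin(\gamma_ku+\alpha'_k)\ge\e_1\sum|w_k|.
\]

\noindent
(B) \cite[Theorem 4.7]{FK2}, in a special case. For each $n$ there is $\tau$ such that, if $H$ is a subgroup of order $3$ and $\BB$ is a KT-system for $H$ above $\tau$ with $|\BB|\le n$, then the family $\PP$ has $s(H)\ge5$.

\begin{proof}[Proof of Theorem \ref{lower}]
Enlarge $\BB$ by adding one point to each $B(\chi)$. Take these points distinct and above $\tau$, with real part in $(\frac12,\beta)$. The family $\PP$ of the enlarged system follows the original one, and we prove the bound for this family. From now on $\BB$ denotes the enlarged system, of size at most $n+\phi$.

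For $a\ne b$ there is now some $\rho$ with $c_\rho(a)\ne c_\rho(b)$. Let $\sigma$ be the largest real part of such a $\rho$. Then
\begin{equation}\label{dominant}
e^{-\sigma u}(E_a-E_b)=\Re\sum_{\rho=\sigma+i\gamma}(c_\rho(a)-c_\rho(b))\frac{e^{i\gamma u}}\rho+o(1).
\end{equation}
The sum is a non-zero trigonometric polynomial of mean zero, so $\BB$ is a KT-system for $G$.

By Lemma \ref{conn}, $\Omega(D;\PP)$ has a spanning tree, with $s(D)-1$ edges. Every pair of players occurs in both orders, so each of the $\binom r2$ pairs labels an edge. It remains to count repeated labels.

Let $H\subseteq D$ be a subgroup of order $3$. Delete the edges whose labels lie in $H$. The ordering of $H$ is constant on each remaining component, so by (B) at least four edges were deleted. Hence one of the three labels in $H$ is repeated. Different subgroups share no label, so there are at least $t_3(D)$ repetitions.

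Next let $a,a^{-1},b,c\in D$, where $a\ne a^{-1}$, $b\ne c$ and $b^2=c^2=1$. The numbers $c_\rho(a)-c_\rho(a^{-1})$ are purely imaginary, and the numbers $c_\rho(b)-c_\rho(c)$ are real. So the polynomials \eqref{dominant} for these two pairs are, respectively, a cosine sum and a sine sum as in (A), with phases $\tan^{-1}(\sigma/\gamma)\le1/\tau$. For large $\tau$, apply (A) to the two sums with all four choices of signs. By almost periodicity, all four combinations of signs of $E_a-E_{a^{-1}}$ and $E_b-E_c$ occur for arbitrarily large $u$.

If both labels $\{a,a^{-1}\}$ and $\{b,c\}$ occurred only once, deleting these two edges would leave three components, each with a fixed combination of signs. This is impossible. Hence either all $m(D)$ labels of the first kind are repeated, or all $\binom{t_2(D)}2$ labels of the second kind are.
\end{proof}

\noindent\textbf{Remark.} Theorems \ref{bounded} and \ref{lower} give the exact optimum for an individual set $D$ whenever $m(D)\le\max(t_3(D),\binom{t_2(D)}2)$. We have not determined it for every individual $D$.

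\section{Extremal barriers}

\begin{theorem}\label{finite}
For every $q\ge3$ and $\tau>0$ there is a finite system above $\tau$ which is an extremal barrier for every $D\subseteq G$. Consequently, under $z_\BB$, exactly $\binom r2+1$ orderings of any $r$ of the functions $\pi_{q,a}(x)$ occur for arbitrarily large $x$.
\end{theorem}

\begin{corollary}
The full group $G$ has a bounded extremal barrier if and only if $q\mid24$.
\end{corollary}

\begin{proof}
We have $m(G)=0$ exactly when $q\mid24$, and $t_2(G)\ge2$ always. Apply Theorems \ref{bounded} and \ref{lower}.
\end{proof}

The obstacle in Theorem \ref{lower} is that $E_a-E_{a^{-1}}$ is nearly an even function of $u$, while the motion of the blocks is nearly odd. However, $\sin(\theta+\alpha)$ is positive at both $\theta$ and $-\theta$ when $|\theta|<\alpha$. We shall fit all exchanges of $a$ with $a^{-1}$ into this short interval. The price is that $|\BB|$ grows with $\tau$.

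\begin{proof}[Proof of Theorem \ref{finite}]
Use partition (II), with two-element blocks $\{a_j,a_j^{-1}\}$, $1\le j\le h$. This time fix $\gamma>\max(\tau,10)$ first. Then $\alpha$ is fixed, and so is $\e=\beta_3/\gamma<1/10$.

Choose disjoint closed intervals $I_1,\dots,I_h\subset(0,\alpha)$. Let $\psi_j\ge0$ be smooth, even, $2\pi$-periodic, of mean $1$, and supported in $I_j\cup(-I_j)$ modulo $2\pi$. Put
\[
Q_j(\theta)=\int_0^\theta(1-\psi_j(y))\,dy,\qquad V_j=Q_j'-\e Q_j=1-\psi_j-\e Q_j.
\]
The function $Q_j$ is odd and periodic. On $[0,\pi]$ it is a difference of two numbers in $[0,\pi]$, so $|Q_j|\le\pi$. Therefore
\begin{equation}\label{V}
|V_j(\theta)-1|\le\pi/10<1/3\qquad(\theta\notin\pm I_j\bmod2\pi).
\end{equation}
Write $Q_j=\sum_{k\ge1}\kappa_{jk}\sin k\theta$; the coefficients decrease rapidly. Since
\[
k\cos k\theta-\e\sin k\theta=\Re\Bigl(i(\e^2+k^2)\frac{e^{ik\theta}}{\e+ik}\Bigr),
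\]
the functions
\[
Z^*_{a_j}=2^{-j}V_j,\qquad Z^*_{a_j^{-1}}=-2^{-j}V_j,\qquad Z^*_b=0\quad(b^2=1)
\]
have the form required in Lemma \ref{realize} for this $\e$, with purely imaginary $d_k(a)$.

Choose the $n_k(\chi)$ by that lemma with $\eta$ small, and let $g_j=Z_{a_j}-Z_{a_j^{-1}}$. By \eqref{V}, $g_j>0$ outside $\pm I_j$, and
\[
g_1>g_2>\dots>g_h>0\qquad\text{at }\theta=-\alpha\text{ and at }\theta=\pi-\alpha.
\]
For the blocks with indices $j$ and $l$, the four numbers in (H) are a common number plus $\frac12(\pm g_j\pm g_l)$. So (H) holds for them, and it clearly holds when one block is a singleton.

At any $\theta$, at most one block has a non-standard ordering. This happens only if $\theta$ lies in some $\pm I_j\subset(-\alpha,\alpha)$ modulo $2\pi$, where $\sin(\theta+\alpha)>0$. Thus $e_-(D)=0$ and $e_+(D)\le m(D)$. Since $p(D)=\binom r2-m(D)$, Proposition \ref{blocks} shows that \eqref{system} is an extremal barrier for every $D$. The matching lower bound for the primes is \cite[Theorem 4.2]{FK2}.
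\end{proof}

\section{Prescribing the set of orderings}

Let $\Omega$ be a non-empty set of orderings of $D$. We say that a system \emph{forces} $\Omega$ if $\Omega(D;\FF)=\Omega$ for every $\FF$ following it. We call $\Omega$ \emph{admissible} if
\begin{itemize}
\item[(i)] $\Omega$ is connected, and
\item[(ii)] no non-zero linear form $\sum_{a\in D}l_ay_a$ with $\sum l_a=0$ is non-negative at all vectors $y$ having an ordering in $\Omega$.
\end{itemize}
Condition (ii) holds whenever $\Omega$ contains an ordering and its reverse, since such a form would then vanish on an open set.

\begin{theorem}\label{all}
A set $\Omega$ of orderings of $D$ is forced by some system if and only if it is admissible. In that case the system can be chosen so that
\begin{itemize}
\item[(a)] it lies above any given $\tau$, with real parts in any given open subinterval of $(\frac12,1)$;
\item[(b)] its imaginary parts, listed with multiplicity over all $\chi$, are linearly independent over $\mathbb Q$, and $O_q(\log T)$ of them are at most $T$, for $T\ge2$;
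\item[(c)] for every family following it, each ordering in $\Omega$ occurs with strict inequalities for arbitrarily large $x$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{counts}
The cardinalities of the sets which can be forced are exactly the integers from $\binom r2+1$ to $r!$. There is a system satisfying \textup{(a)} and \textup{(b)} which is an extremal barrier for every $D\subseteq G$.
\end{corollary}

\begin{proof}
By (ii), an admissible set contains every pair in both orders. So a spanning tree has at least $\binom r2$ edges. Conversely, pass from an ordering to its reverse by $\binom r2$ adjacent transpositions. The orderings met form an admissible set, and it remains admissible as adjacent orderings are added one at a time. For the last claim use such a path for $G$. It transposes each pair once, so it induces $\binom r2+1$ orderings on each $D$.
\end{proof}

\begin{corollary}
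If $\phi(q)\ge4$, there is a system satisfying \textup{(a)} and \textup{(b)} for which the residue $1$ is neither first nor last in the full race for all large $x$.
\end{corollary}

\begin{proof}
The set of orderings in which $1$ is neither first nor last is closed under reversal. It is also connected. Indeed, $1$ can move through the $\phi-2\ge2$ gaps between the other players, so it can be moved out of the way of any adjacent transposition of these.
\end{proof}

For $q\in\{5,8,10,12,24\}$ no bounded barrier has this effect, and for $q\in\{8,12,24\}$ no finite one does \cite[Corollaries 3.2 and 3.12]{FK2}.

Infinite barriers whose real parts increase to a limit were introduced in \cite[\S5]{FK1}, where linearly independent ordinates were obtained for certain three-way races. Small shifts of the ordinates were used to rotate phases in \cite{FKL}. We use both ideas. We first build a model for the race from loops of mean zero, in the spirit of Gromov's convex integration \cite[\S2.4]{Gr}. Let
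\[
W=\Bigl\{y\in\RR^D:\sum y_a=0\Bigr\},\qquad
U=\{y\in W:\text{all orderings of $y$ lie in }\Omega\}.
\]

\begin{lemma}\label{loops}
Let $\Omega$ be admissible. There is a continuous map $\Psi:\RR\times[0,\infty)\to U$ with compact range such that $\Psi(\theta,v)$ is $2\pi$-periodic and of mean zero in $\theta$, and
\begin{equation}\label{self}
\Psi(\theta,v+1)=\Psi(8\theta,v).
\end{equation}
Moreover, for some $\delta>0$, every ordering in $\Omega$ is an ordering of $\Psi(u,\log_2u)$, with all gaps between coordinates at least $\delta$, for arbitrarily large $u$.
\end{lemma}

\begin{proof}
For $\omega\in\Omega$ let $U_\omega$ be the open convex cone of vectors in $W$ whose only ordering is $\omega$. The cones of two adjacent orderings are joined within $U$ through a point with just one tie. So by (i) any finite subset of $\bigcup U_\omega$ lies on a path in $U$. By (ii), the convex cone generated by the $U_\omega$ lies in no closed half-space, and so it is $W$. Hence there is a path $g:[-1,1]\to U$ which meets every $U_\omega$ and has $0$ in the interior of the convex hull of its image.

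For $|\theta|\le\pi$ and $0\le v\le1$ put
\[
\Gamma(\theta,v)=g\bigl(\cos((1+7v)\theta)\bigr),
\]
and extend $\Gamma$ periodically in $\theta$. It is continuous, $\Gamma(\theta,1)=\Gamma(8\theta,0)$, and each loop $\Gamma(\cdot,v)$ covers the whole path. Therefore, for each $v$, the function
\[
w\longmapsto\int_{-\pi}^\pi e^{\langle w,\Gamma(\theta,v)\rangle}\,d\theta\qquad(w\in W)
\]
has positive definite Hessian and tends to infinity with $|w|$. It has a unique critical point $w(v)$, which is continuous in $v$ by the implicit function theorem. Also $w(1)=w(0)$, because the two functions coincide. Put
\[
\Psi(\theta,v)=e^{\langle w(v),\Gamma(\theta,v)\rangle}\,\Gamma(\theta,v)\qquad(0\le v\le1).
\]
This lies in $U$, and it has mean zero because $w(v)$ is a critical point. Since $\Psi(\theta,1)=\Psi(8\theta,0)$, we can extend $\Psi$ continuously by \eqref{self} without enlarging its range.

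For $2^j\le u\le2^{j+1}$ we have $\Psi(u,\log_2u)=\Psi(\theta,v)$ with $\theta=8^ju$ and $v=\log_2u-j$. If $j\ge1$, then $\theta$ traverses some interval $[2\pi n,2\pi n+\pi]$. Along it, $(1+7v)(\theta-2\pi n)$ moves continuously from $0$ to at least $\pi$, so $\Gamma$ passes through every point of the path. The exponential factor is bounded below, and the last assertion follows.
\end{proof}

The next lemma shows that a cluster of simple zeros can imitate any slowly varying complex coefficient.

\begin{lemma}\label{cluster}
Let $H$ be a continuous complex function with compact support in $(0,\infty)$, and let $\eta>0$. For every sufficiently large $M$ there is a finite list $\Xi$ of real numbers, with repetitions allowed, such that
\[
\sup_{t>0}\ t^2e^{-t/2}\Bigl|\frac1M\sum_{\xi\in\Xi}e^{i\xi t}-H(t)\Bigr|<\eta.
\]
\end{lemma}

\begin{proof}
We may assume that $H$ is smooth. Extend it by $H(-t)=\overline{H(t)}$. Then $H(t)=\int p(\xi)e^{i\xi t}d\xi$, where $p$ is real, continuous, integrable and bounded, say by $C$. Let
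\[
p_R(\xi)=\max\bigl(0,\ p(\xi)+3Ce^{-|\xi|/R}\bigr).
\]
Taking the maximum changes nothing for $|\xi|\le R$, and elsewhere adds at most $|p(\xi)|$. Hence
\[
\Bigl|\int p_R(\xi)e^{i\xi t}d\xi-H(t)\Bigr|\le\frac{6CR}{1+R^2t^2}+\int_{|\xi|>R}|p(\xi)|\,d\xi.
\]
After multiplication by $t^2e^{-t/2}$, the right side tends to $0$ uniformly as $R\to\infty$. Fix a large $R$.

Discarding a small tail and moving the remaining mass by small distances, replace the positive measure $p_R\,d\xi$ by finitely many masses $b_l$ at points $\xi_l$. The weighted error is arbitrarily small, since $t^2e^{-t/2}$ and $t^3e^{-t/2}$ are bounded. Finally, let $\Xi$ contain $\lfloor Mb_l\rfloor$ copies of $\xi_l$. This adds an error $O(1/M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}: sufficiency]
Admissibility is preserved when all orderings are reversed, so it is enough to force $\Omega$ for the vector $E(u)$ of \eqref{E}. Take $\Psi$ from Lemma \ref{loops}, with zero coordinates outside $D$. Put
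\[
\Phi(\theta,t)=(1-|\log_2t-1|)\,\Psi(\theta,\log_2t)\qquad(1\le t\le4),
\]
and $\Phi=0$ for other $t>0$. Write $t_j=u/2^j$. The weights $\max(0,1-|\log_2t_j-1|)$ sum to $1$. So \eqref{self} gives, for any $j_0\ge0$,
\begin{equation}\label{partition}
\sum_{j\ge j_0}\Phi(8^ju,t_j)=\Psi(u,\log_2u)\qquad(u\ge2^{j_0+1}).
\end{equation}

Let $\eta>0$. The map $\Phi$ has mean zero in $\theta$, and its coordinates sum to zero. Take a Fej\'er mean in $\theta$ and expand in characters. This gives $K$ and continuous functions $H_{k,\chi}$, supported in $[1,4]$, such that
\begin{equation}\label{fejer}
\Bigl|\Phi_a(\theta,t)-t^3e^{-t}\Re\sum_{k=1}^K\sum_{\chi\in C_q}\bc(a)H_{k,\chi}(t)\frac{e^{ik\theta}}{ik}\Bigr|\le\eta
\end{equation}
for all $a,\theta,t$. The left side vanishes for $t\notin[1,4]$. By Lemma \ref{cluster} there are a common $M$ and lists $\Xi_{k,\chi}$ with
\begin{equation}\label{lists}
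\sup_{t>0}\ t^2e^{-t/2}\Bigl|\frac1M\sum_{\xi\in\Xi_{k,\chi}}e^{i\xi t}-H_{k,\chi}(t)\Bigr|<\frac\eta{K\phi}.
\end{equation}
This inequality survives all sufficiently small displacements of the entries $\xi$.

Choose $\sigma$ in the interval prescribed in (a), and take $j_0$ large. For every $j\ge j_0$, $k\le K$ and entry $\xi$ of $\Xi_{k,\chi}$, place in $B(\chi)$ the point
\begin{equation}\label{zeros}
\rho=\sigma-2^{-j}+i\bigl(k8^j+\xi'2^{-j}\bigr).
\end{equation}
Here $\xi'$ is such a small displacement of $\xi$, which may depend on $j$. We choose these displacements one at a time, so that each ordinate avoids the rational span of the preceding ones. This defines a system satisfying (a) and the independence in (b). Each $j$ contributes the same number of points, all with ordinates comparable to $8^j$.

For the point \eqref{zeros} we have $\rho=ik8^j+O(1)$ and $8^{-j}=t_j^3/u^3$. So by \eqref{f},
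\[
u^3e^{-\sigma u}\cdot uf(\rho)=t_j^3e^{-t_j}e^{i\xi't_j}\frac{e^{ik8^ju}}{ik}
\Bigl(1+O\Bigl(\frac{1+t_j^3}u\Bigr)\Bigr).
\]
The sums $\sum_j(t_j^3+t_j^6)e^{-t_j}$ and $\sum_jt_je^{-t_j/2}$ are bounded by absolute constants, and at most three $t_j$ lie in $[1,4]$. Also $\beta<\sigma$. Combining \eqref{E} with \eqref{partition}--\eqref{lists}, we obtain for every family following the system
\[
M^{-1}u^3e^{-\sigma u}E_a(u)=\Psi_a(u,\log_2u)+O(\eta)+o(1),
\]
where the constant in $O(\eta)$ is absolute.

Fix $\eta$ small in terms of $\Psi$. By Lemma \ref{stable}, for large $u$ every ordering of $D$ by $E(u)$ lies in $\Omega$. By the last part of Lemma \ref{loops}, each ordering in $\Omega$ occurs strictly for arbitrarily large $u$. The number of points for each $j$ depends only on $q$, $D$ and $\Omega$, which completes the proof of (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}: necessity]
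Suppose that $\BB$ forces $\Omega$. Lemma \ref{conn}, applied to $\PP$, gives (i). Suppose that a form with coefficients $l_a$ violates (ii), and put $l_a=0$ outside $D$. The family $F_a=P_a-l_a$ follows $\BB$, so $\sum l_aF_a(x)\ge0$ for large $x$. Hence
\[
A(u):=\sum_al_aP_a(e^u)\ge\sum_al_a^2>0\qquad(u\text{ large}).
\]
By \eqref{P}, $A(u)=\sum_\rho b_\rho f(\rho)$, where $\rho$ runs over the distinct points of $\BB$ and their conjugates, and $\sum|b_\rho/\rho|<\infty$. Some $b_\rho$ is non-zero, since $A$ is not identically zero.

Let $\widehat A(s)=\int_{\log2}^\infty A(u)e^{-su}du$. As a function of $u$, $f(\rho)$ has derivative $e^{\rho u}/u$ and takes the value $2^\rho/(\rho\log2)$ at $u=\log2$. Integrating by parts and differentiating in $s$, we find for $\Re s>1$ that
\[
\frac d{ds}\bigl(s\widehat A(s)\bigr)=-\sum_\rho b_\rho\frac{2^{\rho-s}s}{\rho(s-\rho)}.
\]
The right side is meromorphic in $\mathbb C$, with a pole at each $\rho$ for which $b_\rho\ne0$. It is regular in a strip about the real axis, so $\widehat A$ continues analytically along $(0,\infty)$.

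By Landau's theorem \cite[Lemma 15.1]{MV}, the Laplace transform of an eventually non-negative function is singular at its abscissa of convergence, if this is finite. Thus $\widehat A$ converges and is regular in $\Re s>0$. This contradicts the existence of the poles.
\end{proof}

\section{Euler products with the prescribed zeros}

All the barriers constructed above satisfy the hypotheses of the following proposition, provided their real parts are chosen below $3/4$. It is in the spirit of the constructions of Helson zeta functions with given zeros in \cite{Se,BR}.

\begin{proposition}
Let $\BB$ be a system with real parts at most $3/4$ and with $O(\log T)$ elements of imaginary part at most $T$. There is a map $\kappa$ from the primes to $G$ such that the functions $F_a(x)=\#\{p\le x:\kappa(p)=a\}$ follow $\BB$. For each $\chi\in C_q$, the product
\[
L_\kappa(s,\chi)=\prod_p\bigl(1-\chi(\kappa(p))p^{-s}\bigr)^{-1}
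\]
continues analytically to $\Re s>\frac12$, and its zeros there with $\Im s\ge0$ are exactly the elements of $B(\chi)$.
\end{proposition}

\begin{proof}
Put $\Delta_a=P_a-\pi/\phi$. For $|\rho|\le x$ use $\frac d{dx}f(\rho)=x^{\rho-1}/\log x$, and for $|\rho|>x$ use $f(\rho)\ll x^{3/4}/|\rho|$. This gives
\[
\Delta_a(y)-\Delta_a(x)\ll x^{5/12}\qquad(x\le y\le x+x^{2/3}).
\]
Let $x_1$ be large and $x_{n+1}=x_n+x_n^{2/3}$. By Ingham's theorem \cite{In}, the number $\Pi_n$ of primes in $(x_n,x_{n+1}]$ is asymptotic to $x_n^{2/3}/\log x_n$. Choose integers $N_a(n)=P_a(x_n)+O(1)$ with $\sum_aN_a(n)=\pi(x_n)$. Then the numbers
\[
N_a(n+1)-N_a(n)=\Pi_n/\phi+O(x_n^{5/12})
\]
are positive and sum to $\Pi_n$. Use them as quotas for the primes in $(x_n,x_{n+1}]$. Assign these primes to the classes cyclically until one quota is full, and use the remaining $O(x_n^{5/12})$ primes to fill the others. Assign the primes up to $x_1$ arbitrarily. Then $F_a(x)=P_a(x)+O(x^{5/12})$, so the family follows $\BB$.

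By orthogonality, $\sum_a\chi(a)P_a=-\sum_\rho f(\rho)$, where $\rho$ runs with multiplicity over $B(\chi)$ and the conjugates of the elements of $B(\bc)$. Partial summation now shows that
\[
\frac{L_\kappa'}{L_\kappa}(s,\chi)-\sum_\rho\frac{2^{\rho-s}}{s-\rho}
\]
extends analytically to $\Re s>\frac12$. The series is meromorphic, and its residues are the multiplicities. The assertion follows.
\end{proof}

\begin{thebibliography}{FKL}

\bibitem[Al]{Al} Alp\"oge, untitled note announcing proofs of the Riemann Hypothesis and of GRH for Dirichlet $L$-functions, 20 November 2026, \texttt{alpo.ge/remark.pdf}; as cited in arXiv:2612.41354.

\bibitem[BR]{BR} I. Bochkov and R. Romanov, \emph{On zeroes and poles of Helson zeta functions}, J. Funct. Anal. \textbf{282} (2022).

\bibitem[FK1]{FK1} K. Ford and S. Konyagin, \emph{The prime number race and zeros of $L$-functions off the critical line}, Duke Math. J. \textbf{113} (2002), 313--330.

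\bibitem[FK2]{FK2} K. Ford and S. Konyagin, \emph{The prime number race and zeros of $L$-functions off the critical line, II}, Bonner Math. Schriften \textbf{360} (2003); arXiv:1910.08981.

\bibitem[FKL]{FKL} K. Ford, S. Konyagin and Y. Lamzouri, \emph{The prime number race and zeros of Dirichlet $L$-functions off the critical line, III}, Q. J. Math. \textbf{64} (2013); arXiv:1204.6715.

\bibitem[GP]{GP} J. E. Goodman and R. Pollack, \emph{On the combinatorial classification of nondegenerate configurations in the plane}, J. Combin. Theory Ser. A \textbf{29} (1980), 220--235.

\bibitem[Gr]{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem[In]{In} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. Oxford \textbf{8} (1937), 255--266.

\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

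\bibitem[OA]{OA} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[RS]{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem[Se]{Se} K. Seip, \emph{Universality and distribution of zeros and poles of some zeta functions}, J. Anal. Math. \textbf{141} (2020), 331--381.

\end{thebibliography}

\end{document}
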